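\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\kk}{\Bbbk}
\newcommand{\pH}[1]{{}^{p}\mathcal H^{#1}}

\title{Relative Hard Lefschetz for non-projective toric maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the inequalities of the Relative Hard Lefschetz Theorem for
proper, not necessarily projective, fibrations of simplicial toric
varieties whose defect of semismallness equals the relative dimension.
This covers all equidimensional fibrations. After a general perturbation
of the fan, the inequalities come from cup product with a rational
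class. For an arbitrary fibration of simplicial toric varieties we prove
the inequalities outside a range of degrees that depends only on the
codimension of the support. The range is empty if the target has
dimension at most five.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f:X\to Y$ be a proper surjective map of complex algebraic
varieties, with $X$ rationally smooth. Set $n=\dim X$ and $e=n-\dim Y$,
and write $\pH{b}$ for the perverse cohomology sheaves of
$Rf_*\Q_X[n]$.

The Decomposition Theorem \cite{bbd,dcm} says that $Rf_*\Q_X[n]$ is the
direct sum of the $\pH{b}[-b]$ and that each $\pH{b}$ is semisimple.
It holds for all proper maps. The Relative Hard Lefschetz Theorem
requires an $f$-ample class $\eta$, and gives isomorphisms
\begin{equation}\label{rhl}
\eta^b:\pH{-b}\simeq\pH{b},\qquad b\ge 0 .
\end{equation}
It follows from (\ref{rhl}) that
\begin{equation}\label{num}
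\pH{b+2}\ \text{is isomorphic to a direct summand of}\ \pH{b},
\qquad b\ge 0 .
\end{equation}
Statement (\ref{num}) does not mention $\eta$, so one can ask whether it
holds for all proper maps.

\medskip
The question is difficult even for toric maps. If $Y$ is a point,
(\ref{num}) says that the $h$-vector of a complete simplicial fan is
unimodal. This is part of the $g$-theorem for spheres of Adiprasito
\cite{adi} and Papadakis--Petrotou \cite{pp}; see also \cite{app,kx}.
If $f$ is birational and $Y$ is an affine space, (\ref{num}) says that
the local $h$-vector of a triangulated simplex is unimodal. Stanley
\cite{st} deduced this from (\ref{rhl}) for regular triangulations and
conjectured it for all quasi-geometric subdivisions. Athanasiadis
\cite{ath} disproved the conjecture in that generality. To our knowledge
it is open for geometric triangulations.

\medskip
In this paper we prove a relative form of the $g$-theorem. The defect of
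semismallness $r(f)$, the invariant that governs the induction in
\cite{dcm}, is always at least $e$. Theorem \ref{tmA} states that
(\ref{num}) holds for every fibration of simplicial toric varieties with
$r(f)=e$, and so for every equidimensional one. There is no restriction
on the dimensions or on $b$. Theorem \ref{tmG} states that (\ref{rhl})
itself holds for a general map of the same combinatorial type, although
there may be no relatively ample class. Theorem \ref{tmB} makes no
assumption on $r(f)$. It proves (\ref{num}) for the summands whose
support has codimension at most $b+5$.

The absolute $g$-theorem, applied to a completion of $X$, controls only
a sum of contributions over all the supports. The theorems above control
each support separately.

\medskip
These results fall short of a general answer. They concern only toric
maps, and they do not settle the birational case. For $e=0$, Theorem
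\ref{tmA} deals with semismall maps, where there is nothing to prove,
and Theorem \ref{tmB} reaches only the lowest degrees. The new cases are
those of positive relative dimension.

\medskip
We now indicate what we take from earlier work. The form of the
Decomposition Theorem for toric maps is due to de Cataldo, Migliorini
and Musta\c{t}\u{a} \cite{dcmm}, who obtain our inequalities when $f$ is
projective. Karu \cite{karu} proved (\ref{rhl}) for projective
subdivisions of fans that need not be rational. We describe the
multiplicity spaces by means of the refined intersection forms of
\cite{dcm}. For $e=0$ the resulting modules are Stanley's local face
modules \cite{st}. Our substitute for the Hodge--Riemann relations is
anisotropy in characteristic two, which was discovered by Papadakis and
Petrotou. We use it through a differential identity that they
conjectured and that Karu and Xiao \cite{kx} proved.

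The closest work is that of Larson and Stapledon \cite{ls}. They applied
anisotropy to Stanley's special systems of parameters, and obtained
Lefschetz theorems in low degrees for triangulations of a simplex. We
adopt their idea of differentiating only along those deformations of the
fan that preserve the map. What we add is a matching argument. When
$r(f)=e$, it shows that these derivatives detect every class. In
general, it shows that a Lefschetz kernel which they fail to detect
would violate the $g$-theorem on a sphere of dimension $e-1$.

\section{Statements}

\subsection{Maps of minimal defect}\label{setup}

Throughout the paper:
\begin{itemize}
\item $f:X\to Y$ is a toric fibration, i.e.\ a proper surjective toric
map with connected fibers; $X$ and $Y$ are simplicial; $n=\dim X$ and
$e=n-\dim Y$.
\end{itemize}
For a cone $\tau$ of the fan of $Y$, let $Y_\tau$ be the corresponding
orbit closure. It has codimension $\dim\tau$. By
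\cite[Theorem 5.1]{dcmm} there are integers $s_{\tau,b}\ge0$ such that
\begin{equation}\label{dt}
Rf_*\Q_X[n]\simeq\bigoplus_\tau\bigoplus_{b\in\Z}
IC_{Y_\tau}^{\oplus s_{\tau,b}}[-b].
\end{equation}
Duality gives $s_{\tau,b}=s_{\tau,-b}$. If $Y^i$ is the locus over which
the fibers have dimension $i$, the defect of semismallness is
\[
r(f)=\max_{Y^i\ne\emptyset}\{2i+\dim Y^i-n\}.
\]
We check in \ref{fans} that $r(f)=e$ if and only if the image of every
invariant divisor of $X$ has codimension at most two in $Y$.

\begin{tm}[The Relative Lefschetz Inequalities]\label{tmA}
Assume that $r(f)=e$, e.g.\ that $f$ is equidimensional. Then
\[
s_{\tau,b}\ge s_{\tau,b+2}\qquad\text{for every $\tau$ and every }b\ge0 .
\]
\end{tm}

The rays of the fan of $X$ are described by a rational matrix $a(f)$,
some of whose entries are forced to vanish. Rational matrices $a$ near
$a(f)$, with the same forced zeros, define toric fibrations
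$f_a:X_a\to Y$ of the same combinatorial type (cf.\ \ref{fans}). They
have the same numbers $s_{\tau,b}$.

\begin{tm}[The Generic Relative Hard Lefschetz Theorem]\label{tmG}
Assume that $r(f)=e$. For all such $a$ outside a proper Zariski closed
subset, there is a class $\eta\in H^2(X_a,\Q)$ inducing isomorphisms
\[
\eta^b:\pH{-b}(Rf_{a*}\Q_{X_a}[n])\simeq\pH{b}(Rf_{a*}\Q_{X_a}[n]),
\qquad b\ge0 .
\]
\end{tm}

We do not assert that such a class exists for every $a$.

\subsection{Arbitrary fibrations}

\begin{tm}\label{tmB}
Let $f$ be any fibration as in \ref{setup}. Then
\[
s_{\tau,b}\ge s_{\tau,b+2}\qquad\text{for every }b\ge\max\{0,\dim\tau-5\}.
\]
In particular, (\ref{num}) holds if $\dim Y\le5$, whatever the dimension
of $X$.
\end{tm}

Let $H^j_b(X)=\mathbb H^{j-n-b}(Y,\pH{b})$ be the perverse cohomology
groups. The following is the numerical part of the Hard Lefschetz
Theorem for Perverse Cohomology Groups of \cite{dcm}, with no
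projectivity assumption on $X$, $Y$ or $f$.

\begin{cor}\label{cor}
Assume that $Y$ is complete, and that $r(f)=e$ or $\dim Y\le5$. Then
\[
\dim H^j_b(X)\le\dim H^{j+2}_{b+2}(X)\quad(b<0),\qquad
\dim H^j_b(X)\le\dim H^{j+2}_{b}(X)\quad(j<n+b).
\]
\end{cor}

\begin{proof}
By (\ref{dt}),
$H^j_b(X)\simeq\bigoplus_\tau H^{j-b-e-\dim\tau}(Y_\tau)^{\oplus s_{\tau,b}}$.
The first inequality follows from Theorems \ref{tmA} and \ref{tmB} and
duality. The second follows from Theorem \ref{tmA} for the maps from the
$Y_\tau$ to a point.
\end{proof}

\subsection{Examples}

(1) Let $\Gamma$ be a rational triangulation of a rational simplex in
$\R^e$. For every face $Q$ of the simplex, add the outer normal cone of
$Q$ to each cell of $\Gamma$ contained in $Q$. This gives a polyhedral
decomposition of $\R^e$. The fan over it is simplicial and defines an
equidimensional fibration $X\to\A^1$. If $\Gamma$ is not regular, this
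map is not projective, although its general fiber is. Theorem \ref{tmA}
says that the Poincar\'e polynomial of the special fiber minus that of
the general fiber has unimodal even coefficients. Over $\A^c$ it says
the same of the $c$-fold iterated difference of the Poincar\'e
polynomials of the fibers (cf.\ the proof of Proposition \ref{mult}).

\medskip\noindent
(2) Our method cannot work for all maps; compare the examples in
\cite{ls}. Let $f$ be the product of three copies of the blow-up of
$\A^3$ at the origin. Up to a shift, the module $L$ of \ref{rings}
attached to the origin is $\kk[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2)$. In
characteristic two every linear form in this ring has square zero, so
there is no Lefschetz element.

\subsection{The structure of the proof}

\begin{itemize}
\item {\bf Step 1.} To each $\tau$ we attach a self-dual graded module
$L$. It depends on a field and on a matrix, but its Hilbert function is
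always given by the $s_{\tau,b}$ (cf.\ \ref{hilb}, \ref{mults}).
\item {\bf Step 2.} We take a generic matrix in characteristic two. We
show that a class killed by the generic linear form is orthogonal to all
monomials satisfying a matching condition (cf.\ \ref{aniso}).
\item {\bf Step 3.} If $r(f)=e$, all the relevant monomials satisfy this
condition. This proves Theorem \ref{tmA}, and Theorem \ref{tmG} follows
by semicontinuity.
\item {\bf Step 4.} In general, we take a largest matching among the
monomials that pair nontrivially with the class. By Hall's theorem, it
singles out a sphere of dimension $e-1$. Applying Step 2 to that sphere
proves Theorem \ref{tmB}.
\end{itemize}

\section{Notation and preliminary results}

\subsection{The fan over a cone}\label{fans}

The map $f$ comes from a surjection of lattices $\pi:N\to N'$ and from
fans $\Sigma$, $\Sigma'$ with $|\Sigma|=\pi^{-1}|\Sigma'|$. We view the
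fans as simplicial complexes whose vertices are the rays.

For a vertex $v$ of $\Sigma$, the \emph{carrier} $\sigma(v)$ is the set
of rays of the smallest cone of $\Sigma'$ containing $\pi(v)$. It may be
empty. For a set of vertices $G$, put
$\sigma(G)=\bigcup_{v\in G}\sigma(v)$. For a monomial $m$ in variables
$x_v$, let $\sigma(m)$ be the carrier of its support. We write
$x_G=\prod_{v\in G}x_v$.

The orbit of a face $G$ maps onto the orbit of $\sigma(G)$, with fibers
of dimension $e+|\sigma(G)|-|G|$. Hence
\[
r(f)=e+\max_{G\in\Sigma}\{|\sigma(G)|-2|G|\},
\]
and therefore
\begin{equation}\label{two}
r(f)=e\iff|\sigma(v)|\le2\ \text{ for every vertex }v .
\end{equation}

Fix a set $E$ with $e$ elements and a splitting $N_\Q=N'_\Q\oplus\Q^E$.
Fix generators $w_i$ of the rays of $\Sigma'$. A generator of the ray
$v$ can be written
\[
\Big(\sum_{i\in\sigma(v)}a_{iv}w_i,\ (a_{iv})_{i\in E}\Big),
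\qquad a_{iv}>0\ \text{ for }i\in\sigma(v).
\]
We call the pair $(i,v)$ \emph{admissible} if $i\in\sigma(v)\cup E$. We
call a matrix admissible if all its other entries are zero. The formula
above defines the admissible matrix $a(f)$.

\begin{lm}\label{perturb}
Every rational admissible matrix $a$ close to $a(f)$ defines a toric
fibration $f_a:X_a\to Y$ with the same simplicial complex and the same
carriers.
\end{lm}

\begin{proof}
Let $\varphi$ be the conewise linear map sending the old generators to
the new ones. Let $\tau\in\Sigma'$ have relative interior $\tau^\circ$.
On the convex set $\pi^{-1}(\tau)$, the map $\varphi-\mathrm{id}$ has a
small Lipschitz constant. So $\varphi$ is injective there and has closed
image. For every $\tau$, the map $\varphi$ sends $\pi^{-1}(\tau^\circ)$
into itself. The image of $\pi^{-1}(\tau^\circ)$ is therefore closed in
$\pi^{-1}(\tau^\circ)$, and it is open by invariance of domain. Thus
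$\varphi$ is a bijection of each $\pi^{-1}(\tau^\circ)$. The images of
the cones of $\Sigma$ form the required fan.
\end{proof}

Now fix a cone $\tau\in\Sigma'$. Let $V$ be its set of rays, and put
\[
c=|V|,\qquad d=e+c .
\]
For $S\subseteq V$ let $\Delta_S=\{G\in\Sigma:\sigma(G)\subseteq S\}$,
and let $\Delta=\Delta_V$. The complex $\Delta_S$ is an induced
subcomplex of $\Delta$. It triangulates the set of unit vectors of
$\R^E\times\R^S_{\ge0}$. So it is a sphere if $S=\emptyset$ and a ball
otherwise, and it has dimension $e+|S|-1$. Its interior faces are those
with $\sigma(G)=S$.

\subsection{Face rings and duality}\label{rings}

For the standard facts used here see \cite[Chapters I--III]{green}. Let
$\kk$ be a field and let $R_S=\kk[\Delta_S]$ be the face ring. Let
$\omega_S\subseteq R_S$ be the ideal spanned by the monomials with
$\sigma(m)=S$. We omit the subscript when $S=V$. Superscripts denote
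degrees.

Let $a$ be an admissible matrix over $\kk$, with rows $V\cup E$ and with
columns the vertices of $\Delta$. We call $a$ \emph{nonsingular} if the
$d\times d$ minor $[F]$ is nonzero for every facet $F$. For such $a$ put
\[
\theta_i=\sum_va_{iv}x_v\qquad(i\in V\cup E).
\]
On $\Delta_S$, the forms $\theta_i$ with $i\in V\setminus S$ vanish, and
the others are a system of parameters. Since $R_S$ is Cohen--Macaulay,
it is free over the polynomial ring $P_S=\kk[\theta_i:i\in S\cup E]$.
The Hilbert function of $A_S=R_S/\theta R_S$ is the $h$-vector of
$\Delta_S$. It does not depend on $\kk$ or on $a$. Define
\[
L_S=\mathrm{Im}\,\{\omega_S\to A_S\}.
\]

The ideal $\omega$ is the canonical module of $R$. Hence
$(\omega/\theta\omega)^d$ is one-dimensional, and multiplication pairs
$A^k$ perfectly with $(\omega/\theta\omega)^{d-k}$. If $\int$ is a
nonzero functional on $(\omega/\theta\omega)^d$, then for $u\in\omega^k$
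\begin{equation}\label{dual}
u=0\ \text{in }L\iff\int um=0\ \text{ for every monomial }m\in\omega^{d-k}.
\end{equation}
In particular $\dim L^k=\dim L^{d-k}$.

Let $G$ be an interior face of $\Delta$. Its link is a homology sphere.
So the face ring of its closed star, modulo $\theta$, is Gorenstein with
socle in degree $d-|G|$.

\subsection{The differential identity}

Let $\widehat\Delta$ be an $\F_2$-homology sphere of dimension $d-1$.
Let $(a_{iv})$ be a matrix of independent variables over $\F_2$, with
$d$ rows and a column for each vertex. Let $\int$ be the functional on
the degree $d$ part of the face ring which kills the multiples of the
$\theta_i$ and satisfies $\int x_F=1/[F]$ for all facets $F$. A
\emph{word} is a map $I$ from rows to vertices. We put
\[
x_I=\prod_ix_{I(i)},\qquad
\partial_I=\prod_i\frac{\partial}{\partial a_{i,I(i)}} .
\]

\begin{tm}[Karu--Xiao \cite{kx}, conjectured in \cite{pp}]\label{kxid}
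Let $I$ be a word and let $g,m$ be monomials of degree $d$ with
$x_Ig=m^2$. Then $\partial_I\int g=\big(\int m\big)^2$.
\end{tm}

We return to $\Delta$. Let $K$ be the field of rational functions over
$\F_2$ in variables $a_{iv}$, one for each admissible pair, and
$\lambda_v$, one for each vertex. Set the other $a_{iv}$ equal to zero,
and put
\[
\eta=\sum_v\lambda_vx_v .
\]
We call this the \emph{generic situation}. Every face $G$ satisfies
$|G|\le e+|\sigma(G)|$. By Hall's theorem, each facet can be matched to
the rows by admissible pairs. So the generic matrix is nonsingular. We
call a word $I$ admissible if all the pairs $(i,I(i))$ are.

\begin{pr}\label{ident}
In the generic situation there is a functional $\int$ on
$(\omega/\theta\omega)^d$ with $\int x_F=1/[F]$ for all facets $F$. Its
values on monomials do not involve the $\lambda_v$. If $I$ is an
admissible word and $g,m$ are monomials of degree $d$ with $\sigma(g)=V$
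and $x_Ig=m^2$, then
\[
\partial_I\int g=\Big(\int m\Big)^2 .
\]
\end{pr}

\begin{proof}
Let $\widehat\Delta$ be the sphere obtained by coning off the boundary
of $\Delta$; if $V=\emptyset$, let $\widehat\Delta=\Delta$. Consider
first a matrix whose entries are all independent variables. Let
$\Lambda$ be the ring $\F_2[a_{iv}:v\in\Delta]$, localized at the minors
of the facets of $\Delta$.

We claim that $\int g\in\Lambda$ for every monomial $g$ of degree $d$
with $\sigma(g)=V$. We argue by descending induction on the size of the
support $G$ of $g$. The claim is clear if $G$ is not a face, or if $g$
is squarefree. Otherwise $x_v^2$ divides $g$ for some $v$. Choose a
facet $F\supseteq G$ of $\Delta$. By Cramer's rule, $x_v$ is congruent
modulo $\theta$ to a combination of the $x_w$ with $w\notin F$. The
coefficient of $x_w$ lies in $\Lambda$ if $w\in\Delta$. Substitute this
expression for one factor $x_v$ of $g$. The cone vertex contributes
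zero, because $G$ is interior. All other terms have larger support, and
the claim follows.

The generic admissible matrix is nonsingular. So setting the
non-admissible entries to zero defines a homomorphism $\Lambda\to K$.
It commutes with $\partial_I$ when $I$ is admissible. Apply it to the
values $\int g$, to the relations $\int\theta_ig'=0$ for monomials
$g'\in\omega^{d-1}$, and to Theorem \ref{kxid}.
\end{proof}

The proposition also applies to each $\Delta_T$ with $T\subseteq V$. We
write $\int_T$ for the corresponding functional.

\section{Preparatory results}

\subsection{The Hilbert function of $L$}\label{hilb}

For $e=0$ the next lemma is due to Stanley \cite{st}. The proof below is
the argument of the combinatorial decomposition theorem \cite{bbfk,bl}.

\begin{lm}\label{sum}
For every field, every nonsingular admissible matrix and every
$S\subseteq V$,
\[
\dim A_S^k=\sum_{T\subseteq S}\dim L_T^k .
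\]
In particular, $\dim L^k$ depends neither on the field nor on the matrix.
\end{lm}

\begin{proof}
The monomial bases give $R_S=\bigoplus_{T\subseteq S}\omega_T$ as vector
spaces. Restriction to $R_U$, for $U\subseteq S$, kills the summands
with $T\not\subseteq U$. By induction on $|S|$, we construct graded
subspaces $M_S\subseteq\omega_S$ mapping isomorphically onto $L_S$ and
such that
\[
R_S=\bigoplus_{T\subseteq S}P_S\otimes M_T .
\]
The ring $R_S/\omega_S$ is the inverse limit of the $R_U$ over
$U\subsetneq S$. By induction, this inverse system is a direct sum over
$T\subsetneq S$. The summand for $T$ has value $P_U\otimes M_T$ if
$U\supseteq T$, and zero otherwise. Taking the limit one monomial at a
time gives
\[
R_S/\omega_S=\bigoplus_{T\subsetneq S}
\Big(P_S\Big/\prod_{i\in S\setminus T}\theta_i\Big)\otimes M_T .
\]
Reducing modulo $\theta$, we find that $\bigoplus_{T\subsetneq S}M_T$
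maps isomorphically onto $A_S/L_S$. Choose any graded lift
$M_S\subseteq\omega_S$ of $L_S$. Then $\bigoplus_{T\subseteq S}M_T$ maps
isomorphically onto $A_S$. Since $R_S$ is free over $P_S$, this
completes the induction. The last assertion follows by M\"obius
inversion.
\end{proof}

\subsection{The multiplicity spaces}\label{mults}

Let $x_v\in H^2(X,\Q)$ also denote the class of the conewise linear
function which is $1$ on the chosen generator of $v$ and $0$ on the
other rays.

\begin{pr}\label{mult}
(a) We have $s_{\tau,b}=\dim L^{(d+b)/2}$, for any field and any
nonsingular admissible matrix. This number is zero if $d+b$ is odd.

\smallskip\noindent
(b) Take $\kk=\Q$ and $a=a(f)$. Let $\eta=\sum\lambda_vx_v$ with
$\lambda_v\in\Q$. Then $\eta^b:\pH{-b}\to\pH{b}$ is an isomorphism if
and only if $\eta^b:L^{(d-b)/2}\to L^{(d+b)/2}$ is an isomorphism for
every $\tau$.
\end{pr}

\begin{proof}
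By Lemma \ref{sum} we may take $\kk=\Q$ and $a=a(f)$ in both parts. Over
the affine chart of $\tau$, the map $f$ is the product of a torus with a
toric fibration $Z\to W$. Here $W$ is affine of dimension $c$ with a
fixed point $y$, and $Z$ has fan $\Delta$. Let $\Phi$ be the fiber over
$y$. A one-parameter subgroup contracts $W$ to $y$ and lifts to $Z$, so
$H^*(Z)=H^*(\Phi)$. The equivariant cohomology of $Z$ is $R$, which is
free over $\Q[\theta]$. Hence $H^*(Z)=A$, with degrees doubled.

(a) The varieties $Y_\rho$ are rationally smooth. Taking stalks in
(\ref{dt}) gives
\[
\dim H^j(\Phi)=\sum_{\rho\subseteq\tau}s_{\rho,\,j-e-\dim\rho}.
\]
This holds for every cone $\tau$. Compare it with Lemma \ref{sum} and
use induction on $\dim\tau$.

(b) A map of semisimple perverse sheaves respects the decomposition by
supports. Its component with support $Y_\tau$ can be tested on the slice
$W$, where it is a map between the summands supported at $y$. Let
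$\iota:y\to W$ be the inclusion. The natural map $\iota^!\to\iota^*$ is
an isomorphism on these summands. It is zero in cohomology on
intersection complexes with positive-dimensional support. So the graded
multiplicity space at $y$, with its action of $\eta$, is the image of
the refined intersection form
\[
H^*(Z,Z\setminus\Phi)\longrightarrow H^*(\Phi)=A .
\]
This image is an ideal. If $G$ is an interior face, its orbit closure
lies in $\Phi$, so the image contains $x_G$. Hence the image contains
$L$. By (a) the two have the same dimension, so they are equal.
\end{proof}

\subsection{Isotropic classes}\label{aniso}

\begin{lm}\label{key}
In the generic situation, let $I$ be an admissible word and let $h,m$ be
monomials. Let $u=\sum\mu_\alpha x^\alpha\in R$ be homogeneous of degree
$d-\deg m$. Assume that $\sigma(hx^\alpha)=V$ for all the monomials
$x^\alpha$ occurring in $u$.

\smallskip\noindent
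(a) If $x_Ih=m^2$ and $\int hu^2=0$, then $\int mu=0$.

\smallskip\noindent
(b) If $x_Ix_ph=m^2$ for some vertex $p$, and $\int\eta hu^2=0$, then
$\int mu=0$.
\end{lm}

\begin{proof}
In characteristic two, $u^2=\sum\mu_\alpha^2x^{2\alpha}$, and every
derivation of $K$ kills the $\mu_\alpha^2$. In case (a), Proposition
\ref{ident} gives
\[
0=\partial_I\int hu^2
=\sum_\alpha\mu_\alpha^2\,\partial_I\int hx^{2\alpha}
=\sum_\alpha\mu_\alpha^2\Big(\int mx^\alpha\Big)^2
=\Big(\int mu\Big)^2 .
\]
In case (b), differentiate $\int\eta hu^2=0$ with respect to
$\lambda_p$. This gives $\int x_phu^2=0$, and (a) applies to $x_ph$.
\end{proof}

\section{Proof of the main theorems}

\subsection{The Relative Lefschetz Inequalities}

By (\ref{two}) and Proposition \ref{mult}.a, Theorem \ref{tmA} is a
consequence of the following statement.

\begin{pr}\label{hl}
Assume that $|\sigma(v)|\le2$ for all vertices $v$ of $\Delta$. In the
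generic situation, let $2k\le d$ and let $u\in L^k$ be nonzero. Then
$\int\eta^{d-2k}u^2\ne0$. In particular,
$\eta^{d-2k}:L^k\to L^{d-k}$ is an isomorphism.
\end{pr}

\begin{proof}
Let $m\in\omega^{d-k}$ be a monomial. We first find an admissible word
$I$ such that $x_I$ divides $m^2$. Since $\sigma(m)=V$, we can choose
for each $i\in V$ a vertex $I(i)$ in the support of $m$ whose carrier
contains $i$. By assumption no vertex is chosen more than twice. So
$\prod_{i\in V}x_{I(i)}$ divides $m^2$. The quotient has degree
$2(d-k)-c\ge e$. Every pair $(i,v)$ with $i\in E$ is admissible, so any
$e$ factors of the quotient complete the word.

Represent $u$ by an element of $\omega^k$. By (\ref{dual}) we may choose
$m$ with $\int mu\ne0$. If $2k=d$, then $m^2=x_I$. If $2k<d$, write
$m^2=x_Ix_ph$. Lemma \ref{key} gives:
\begin{enumerate}
\item[(i)] if $2k=d$, then $\int u^2\ne0$;
\item[(ii)] if $2k=d-1$, then $h=1$ and $\int\eta u^2\ne0$;
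\item[(iii)] if $2k<d$, then $\int(\eta u)(hu)\ne0$, so $\eta u\ne0$ in $L$.
\end{enumerate}
These statements hold for every $k$ and every nonzero class. Put
$j=\lfloor(d-2k)/2\rfloor$. By (iii), $\eta^ju\ne0$. Applying (i) or
(ii) to $\eta^ju$ gives $\int\eta^{d-2k}u^2\ne0$. So $\eta^{d-2k}$ is
injective on $L^k$, and $\dim L^k=\dim L^{d-k}$.
\end{proof}

\subsection{The Generic Relative Hard Lefschetz Theorem}

\begin{proof}[Proof of Theorem \ref{tmG}]
Fix $\tau$ and $k\le d/2$. Let $B$ be the polynomial ring over $\Z$ in
the admissible $a_{iv}$ and the $\lambda_v$, localized at the minors
$[F]$. Form $A=B[\Delta]/(\theta)$. At every point of
$\mathrm{Spec}\,B$ the matrix is nonsingular. So the fibers of $A^{d-k}$
have constant dimension, and $A^{d-k}$ is locally free. Hence the rank
of
\[
\omega^k\longrightarrow A^{d-k},\qquad u\longmapsto\eta^{d-2k}u
\]
is lower semicontinuous on $\mathrm{Spec}\,B$. At each point the rank is
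at most $\dim L^k$, which is constant by Lemma \ref{sum}. Equality means
that $\eta^{d-2k}:L^k\to L^{d-k}$ is an isomorphism.

By Proposition \ref{hl}, equality holds at the prime ideal $(2)$. It
therefore holds on a nonempty Zariski open subset of
$\mathrm{Spec}\,(B\otimes\Q)$. There are finitely many pairs $(\tau,k)$.
So for a general rational $a$ there is a rational $\lambda$ which works
for all of them. We conclude by Lemma \ref{perturb} and Proposition
\ref{mult}.b.
\end{proof}

\subsection{Arbitrary fibrations}

\begin{pr}\label{wl}
In the generic situation, with no assumption on the carriers,
$\eta:L^k\to L^{k+1}$ is injective whenever $2k<\min\{d,e+4\}$.
\end{pr}

\begin{proof}
Suppose that $u\in\omega^k$ is nonzero in $L$ and that
$\eta u\in\theta R$. Call a monomial $m\in\omega^{d-k}$ \emph{active} if
$\int mu\ne0$. Active monomials exist by (\ref{dual}). We have
$\int\eta hu^2=0$ for every monomial $h$ of degree $d-2k-1$. Since
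$2k<d$, Lemma \ref{key}.b shows that
\begin{equation}\label{noword}
\text{if $m$ is active and $I$ is an admissible word, then $x_I$ does not divide $m^2$.}
\end{equation}

Call a set of vertices $G$ \emph{matchable} if there is an injection
$G\to V$ sending each $v$ into $\sigma(v)$. Choose a matchable $F$ of
maximal size such that $x_F$ divides an active monomial $m_0$.

\medskip\noindent
CLAIM 1: \emph{$\sigma(F)=V$ and $|F|\le c-2$.}

Suppose that $i\in V\setminus\sigma(F)$. Some vertex $w$ of $m_0$ has
$i\in\sigma(w)$. Then $F\cup\{w\}$ is matchable, which contradicts
maximality. So $\sigma(F)=V$.

Suppose that $|F|\ge c-1$. A matching of $F$ leaves at most one row of
$V$ unused. Assign that row to a vertex of $F$ whose carrier contains
it. Now each row of $V$ has a vertex, and no vertex is used more than
twice. As in the proof of Proposition \ref{hl}, this extends to an
admissible word $I$ such that $x_I$ divides $m_0^2$. This contradicts
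(\ref{noword}), and Claim 1 is proved.

\medskip
Put $q=d-k-|F|$. Claim 1 and the hypothesis on $k$ give
\begin{equation}\label{big}
2q\ge2e+4-2k>e .
\end{equation}
Consider the functional
\[
z:R^q\longrightarrow K,\qquad z(g)=\int ux_Fg .
\]
It is nonzero, because $z(m_0/x_F)\ne0$. It kills the multiples of the
$\theta_i$. It also kills the multiples of $\eta$, because
$x_F\in\omega$ and $\eta u\in\theta R$.

Every $G\subseteq F$ satisfies $|\sigma(G)|\ge|G|$. Call $G$
\emph{tight} if equality holds. The function $G\mapsto|\sigma(G)|$ is
submodular, so a union of tight sets is tight. Let $F_0$ be the largest
tight subset of $F$. Put $T=\sigma(F_0)$ and $F_1=F\setminus F_0$. A
matching of $F$ sends $F_0$ onto $T$, and hence sends $F_1$ into
$V\setminus T$.

\medskip\noindent
CLAIM 2: \emph{$z$ kills the multiples of $x_w$ for every vertex $w$
with $\sigma(w)\not\subseteq T$.}

Suppose first that $w\notin F$. If $F\cup\{w\}$ were not matchable,
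Hall's theorem would give $G\subseteq F$ with
$|\sigma(G)\cup\sigma(w)|\le|G|$. Then $G$ would be tight and
$\sigma(w)\subseteq\sigma(G)\subseteq T$, which is excluded. So
$F\cup\{w\}$ is matchable. By maximality, $x_Fx_w$ divides no active
monomial, as required.

It remains to treat $w\in F_1$. Let $g\in R^{q-1}$ and
$i\in V\setminus T$. The form $\theta_i$ involves only vertices whose
carrier is not contained in $T$. By the first case,
\[
0=z(\theta_ig)=\sum_{w\in F_1}a_{iw}\,z(x_wg).
\]
The matrix $(a_{iw})_{i\in V\setminus T,\,w\in F_1}$ has independent
columns, since $F_1$ is matched into $V\setminus T$ and the admissible
entries are independent variables. So $z(x_wg)=0$ for all $w\in F_1$.
This proves Claim 2.

\medskip
By Claim 2, $z$ factors through $R_T$. It kills every monomial whose
support does not form a face with $F_0$. So it factors through the face
ring of the closed star of $F_0$ in $\Delta_T$, modulo $\theta$. Call
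this ring $C$.

The face $F_0$ is interior to $\Delta_T$ and has $|T|$ vertices. Hence
$C$ is Gorenstein with socle in degree $e$, and
$g\mapsto\int_Tx_{F_0}g$ is a nonzero functional on $C^e$. Since
$z\ne0$, we have $q\le e$, and there is $u'\in R_T^{e-q}$ such that
\[
z(g)=\int_Tx_{F_0}u'g\qquad\text{for all }g\in R^q_T .
\]
Since $z$ kills the multiples of $\eta$, we have $\eta u'=0$ in $C$.

Let $m\in R_T^q$ be any monomial. By (\ref{big}) we can write
\[
m^2=\Big(\prod_{i\in E}x_{I(i)}\Big)\,x_p\,h
\]
for suitable vertices $I(i)$ and $p$ and a monomial $h$. Extend $I$ to
$T\cup E$ by the matching between $T$ and $F_0$. This is an admissible
word for $\Delta_T$, and
\[
x_I\,x_p\,(x_{F_0}h)=(x_{F_0}m)^2,\qquad
\int_T\eta\,(x_{F_0}h)\,u'^2=0 .
\]
Lemma \ref{key}.b, applied to $\Delta_T$, gives
$z(m)=\int_Tx_{F_0}mu'=0$. Thus $z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmB}]
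Let $b\ge\max\{0,c-5\}$. We may assume that $d-b-2=2k$ for an integer
$k\ge0$, since otherwise $s_{\tau,b+2}=0$. Then $2k<d$ and $2k\le e+3$.
By duality and Propositions \ref{mult}.a and \ref{wl},
\[
s_{\tau,b+2}=s_{\tau,-b-2}=\dim L^k\le\dim L^{k+1}=s_{\tau,-b}=s_{\tau,b}.
\qedhere
\]
\end{proof}

\end{document}
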